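\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\var}{var}
\newcommand{\mc}{\mathcal}
\newcommand{\pc}[1]{\langle #1\rangle}

\title{Recognizing Gammoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A gammoid is a minor of a transversal matroid.  Transversal matroids
  are characterized by the Mason--Ingleton inequalities on the ranks
  of cyclic flats.  We show that gammoids have no comparable
  description.  Deciding whether a matroid of rank four, given by its
  bases, is a gammoid is NP-complete, even for sparse paving matroids
  that come with a rational representation; in smaller rank the
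  problem is solvable in polynomial time.  We also show, with no
  complexity assumption, that no family of linear rank inequalities
  characterizes gammoids.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ and $T$ be sets of vertices of a directed graph.  The subsets
of $E$ that can be linked into $T$ by disjoint paths are the
independent sets of a matroid on $E$.  Such a matroid is a
\emph{gammoid}; it is \emph{strict} if $E$ can be taken to be the set
of all vertices~\cite{mason}.  The strict gammoids are the duals of
the transversal matroids, and the gammoids are the minors of the
transversal matroids~\cite{ip}.  By a theorem of Mason and Ingleton
(see~\cite{bkm,ingleton}), a matroid is transversal if and only if
\begin{equation}\label{mi}
  r(Z_1\cap\cdots\cap Z_n)\leq
  \sum_{\emptyset\ne I\subseteq\{1,\ldots,n\}}
  (-1)^{|I|+1}\,r\Bigl(\bigcup_{i\in I}Z_i\Bigr)\tag{MI}
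\end{equation}
for all $n\geq1$ and all cyclic flats $Z_1,\ldots,Z_n$.
Bonin~\cite{bonin} used these inequalities to study when the lattice
of cyclic flats forces a matroid to be transversal, and he raised
related questions about gammoids.  Behind such questions lies a
problem that goes back to the 1970s~\cite{ingleton,ip,mason}: how can
one tell whether a matroid is a gammoid?  (See also~\cite[Problem
3]{olarte}.)

In~\cite{ip}, gammoids of rank at most three are shown to be strict,
so the dual of~\eqref{mi} settles the problem in those ranks.  A
theorem of Kratsch and Wahlstr\"om~\cite{kw} bounds the size of the
graph that is needed to represent a gammoid.  The problem is therefore
decidable, and Albrecht~\cite{thesis,albrecht} developed decision
procedures for it.  Mayhew~\cite{mayhew} showed that every gammoid is
a minor of an excluded minor for the class.  As far as we know, both
the complexity of the problem and the existence of a counterpart
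of~\eqref{mi} have remained open.  We settle both matters, the first
in every fixed rank.

\begin{thm}\label{thm:np}
  Fix $r$.  The problem of deciding whether a matroid of rank $r$,
  given by its ground set and its bases, is a gammoid is solvable in
  polynomial time if $r\leq3$ and is NP-complete if $r\geq4$.  It
  remains NP-complete for sparse paving matroids of rank four that are
  given by a matrix over $\mathbb{Q}$.
\end{thm}

The new part is the hardness.  Since the rank is fixed, it does not
come from a succinct encoding: the whole matroid is in the input.

Let $[k]=\{1,\ldots,k\}$.  A \emph{$k$-fold} of a matroid $M$ on $E$
is a matroid $N$ on $E\times[k]$ with
$r_N(X\times[k])=k\,r_M(X)$ for all $X\subseteq E$.

\begin{thm}\label{thm:ineq}
  There is a sparse paving matroid of rank four, representable over
  every infinite field, that is not a gammoid but has a $2$-fold that
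  is a gammoid.  It satisfies every homogeneous condition that all
  gammoids satisfy.  Thus no family of homogeneous conditions, finite
  or infinite, characterizes gammoids.
\end{thm}

Homogeneous conditions are defined in Section~\ref{sec:proofs}.  They
include all linear rank inequalities, whether these are imposed on
arbitrary sets, on flats, or, like~\eqref{mi}, on cyclic flats.

Section~\ref{sec:background} collects the facts that we need.  In
Section~\ref{sec:construction} we encode a Boolean formula $\Phi$ in a
matroid $M(\Phi)$ whose lattice of cyclic flats has height two.
Sections~\ref{sec:sufficient} and~\ref{sec:necessary} show, for
suitable formulas, that satisfiability is sufficient and necessary for
$M(\Phi)$ to be a gammoid.  The two theorems are deduced in
Section~\ref{sec:proofs}, and we end with some open problems.

\section{Background}\label{sec:background}

For standard matroid theory we refer to~\cite{ox}.  A \emph{pair} is a
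two-element set.  For a matroid $N$ and any set $X$, we write
$\eta_N(X)$ for the nullity of $X\cap E(N)$ in $N$.

Gammoids are closed under minors and duality, are representable over
every infinite field, and are strongly base-orderable
(see~\cite{ingleton,ip,mason}).  They are also closed under direct
sums, parallel extension, truncation, and matroid union.  For
truncation, join the old targets to the required number of new
targets.  For union, take disjoint graphs for the matroids and join a
new vertex $e$ to each copy of the element $e$.

The \emph{bicircular matroid} of a graph is the transversal matroid on
its edges in which edges are matched to incident vertices.  Its
circuits are the minimal edge sets that have more edges than incident
vertices.  The rank of the edge set of a connected subgraph that
contains a cycle is the number of vertices of that subgraph.

Let $|E|\geq6$, and let $\mc{B}$ be a collection of four-element
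subsets of $E$, called \emph{blocks}, any two of which share at most
two elements.  The other four-element sets are then the bases of a
matroid, and the matroids of this form are the \emph{sparse paving}
matroids of rank four on $E$.  In such a matroid, sets of at most
three elements are independent, sets of at least five elements span,
and all pairs and blocks are flats.  The cyclic flats are $\emptyset$,
$E$, and the blocks.

The next two results are used only for the upper bounds in
Theorem~\ref{thm:np}.  The first is from~\cite{ip}.  The second is a
consequence of the cut-covering theorem in~\cite{kw};
see~\cite{thesis}.

\begin{prop}\label{prop:ip}
  Every gammoid of rank at most three is strict.
\end{prop}

\begin{prop}\label{prop:kw}
  Every gammoid of rank $r\geq1$ on $n$ elements is represented by a
  directed graph with $O(r^2n)$ vertices.
\end{prop}

We use the matroid union theorem in the following dual form.

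\begin{lemma}\label{lem:union}
  Let $N_1,\ldots,N_t$ be matroids on $E$, and assume that
  $f(X)=|X|-\sum_i\eta_{N_i}(X)$ is nonnegative for all
  $X\subseteq E$.  Then the rank of $X$ in
  $(N_1^*\vee\cdots\vee N_t^*)^*$ is $\min_{Y\supseteq X}f(Y)$.
\end{lemma}

\begin{proof}
  Let $Q=N_1^*\vee\cdots\vee N_t^*$ and $h=\sum_i\eta_{N_i}(E)$.  The
  rank of $E-Y$ in $N_i^*$ is $\eta_{N_i}(E)-\eta_{N_i}(Y)$, so the
  union theorem gives
  $$r_Q(E-X)=\min_{Y\supseteq X}
  \Bigl(|Y-X|+h-\sum_i\eta_{N_i}(Y)\Bigr)
  =h-|X|+\min_{Y\supseteq X}f(Y).$$
  Since $f\geq0$ and $f(\emptyset)=0$, we get $r(Q)=h$.  The formula
  for the rank function of the dual now gives the result.
\end{proof}

\begin{cor}\label{cor:glue}
  Let $N_1,\ldots,N_t$ be gammoids on subsets of $E$, let $k\geq1$,
  and assume that $f(X)=k|X|-\sum_i\eta_{N_i}(X)$ is nonnegative for
  all $X\subseteq E$.  Then there is a gammoid on $E\times[k]$ in
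  which each set $X\times[k]$ has rank $\min_{Y\supseteq X}f(Y)$.
\end{cor}

\begin{proof}
  Extend $N_i$ to $E$ by isthmuses, and replace each element $e$ by
  the $k$ elements of $\{e\}\times[k]$ in series (an isthmus becomes
  $k$ isthmuses).  The result $N_i'$ is a gammoid.  For
  $S\subseteq E\times[k]$, let
  $Y_S=\{e:\{e\}\times[k]\subseteq S\}$.  Then
  $\eta_{N_i'}(S)=\eta_{N_i}(Y_S)$.  Hence
  $|S|-\sum_i\eta_{N_i'}(S)\geq f(Y_S)$, with equality when
  $S=Y_S\times[k]$.  Apply Lemma~\ref{lem:union} to
  $N_1',\ldots,N_t'$.
\end{proof}

\section{Constructing a matroid from a formula}\label{sec:construction}

In this paper, a \emph{clause} is a set of two or three literals on
distinct variables, and a \emph{formula} is a nonempty finite set of
clauses.  We write $\var(\Phi)$ for the set of variables that occur in
$\Phi$.

\begin{dfn}
  A formula $\Phi$ is \emph{thin} if, for every nonempty
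  $\Psi\subseteq\Phi$,
  \begin{equation}\label{thin}
    3\,|\var(\Psi)|-\sum_{C\in\Psi}\bigl(3|C|-4\bigr)\geq4.
  \end{equation}
\end{dfn}

We will construct, in polynomial time, a sparse paving matroid
$M(\Phi)$ of rank four with the following properties.

\begin{thm}\label{thm:main}
  Let $\Phi$ be a thin formula.
  \begin{itemize}
  \item[(i)] The matroid $M(\Phi)$ is a gammoid if and only if $\Phi$
    is satisfiable.
  \item[(ii)] Some $2$-fold of $M(\Phi)$ is a gammoid.
  \end{itemize}
\end{thm}

The ground set $E=E(\Phi)$ and the blocks are built in three steps.

\smallskip\noindent\emph{Variables.}
For each $v\in\var(\Phi)$, take a block $P_v=\{v_1,v_2,v_3,v_4\}$ of
new elements.  The \emph{pairs of the literal} $v$ are $\{v_1,v_2\}$
and $\{v_3,v_4\}$; those of $\neg v$ are $\{v_1,v_3\}$ and
$\{v_2,v_4\}$.

\smallskip\noindent\emph{Switches.}
For each clause $C$ and each literal $\ell\in C$, with variable $v$
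and pairs $a$ and $b$, take a set
$$G^\circ=\{c_1,c_2\}\cup\{x_{ij}:i\in[3],\ j\in[2]\}$$
of eight new elements.  The set $G=P_v\cup G^\circ$ is a
\emph{switch}.  The \emph{blocks of $G$} are the seven sets
$$A_j=a\cup\{x_{1j},x_{2j}\},\qquad B_j=b\cup\{x_{2j},x_{3j}\},\qquad
D_i=\{c_1,c_2,x_{i1},x_{i2}\},$$
where $i\in[3]$ and $j\in[2]$.  Note the symmetry that exchanges $a$
with $b$ and $x_{1j}$ with $x_{3j}$.  The $|C|$ switches of a clause
$C$ are disjoint, so their union $T_C$ has $12|C|$ elements.

\smallskip\noindent\emph{Ties.}
Each clause $C$ receives $4|C|-3$ \emph{ties}.  To form a tie $L$, set
$m=6|C|-1$, list $T_C$ as $t_1,\ldots,t_{2m+2}$, and take a set
$L^\circ=\{y_1,\ldots,y_{m-1},o_1,o_2\}$ of new elements.  Let
$$p=\{y_{m-1},t_{2m}\},\qquad q=\{t_{2m+1},t_{2m+2}\},\qquad
o=\{o_1,o_2\}.$$
The blocks of $L$ are $p\cup o$, $q\cup o$, and
$$K_1=\{t_1,t_2,t_3,y_1\},\quad
K_i=\{y_{i-1},t_{2i},t_{2i+1},y_i\}\ \ (1<i<m),\quad K_m=p\cup q.$$
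We call $p\cup q\cup o$ the \emph{prism} of $L$.  The prism and
$K_1,\ldots,K_{m-1}$ are the \emph{links} of $L$.  The \emph{ends} of
$L$ are $\{t_1,t_2,t_3\}$ and $\{t_{2m},t_{2m+1},t_{2m+2}\}$.  We
choose the lists so that each end avoids all sets $P_v$, no end lies
in a single switch, and all ends of the ties of $C$ are distinct.
This can be done greedily, since at most $18$ ends are needed.

\begin{lemma}\label{lem:blocks}
  Let $E_v$ be the union of the switches that contain $P_v$.  The sets
  $E_v$ are disjoint, and a link shares at most two elements with any
  $E_v$ and with any other link.  Any two blocks share at most two
  elements.
\end{lemma}

\begin{proof}
  The first assertion is clear.  Two links of one tie share at most
  one element.  If a link of $L$ has three elements outside $L^\circ$,
  then these form an end.  No end lies in a set $E_v$, since the
  switches of a clause have different variables.  Also, no two ends
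  are equal, since ends for different clauses are disjoint.  This
  proves the assertions about links.

  Each block lies in a link or in a set $E_v$.  Two blocks in one
  prism share two elements.  By inspection, any two of $P_v$ and the
  seven blocks of a switch share at most two elements.  Blocks of
  different switches in $E_v$ can share only elements of $P_v$, and
  each has at most two such elements.
\end{proof}

Let $M(\Phi)$ be the sparse paving matroid with these blocks.  For a
nonempty set $\Psi\subseteq\Phi$, we build $M(\Psi)$ with the same
choices.  Every block contains an element that was created along with
it, so
\begin{equation}\label{restrict}
  M(\Phi)|E(\Psi)=M(\Psi).
\end{equation}

The idea behind the construction is as follows.  A switch has twelve
elements and contains eight blocks, which leaves $12-8=4$ degrees of
freedom.  However, the same eight sets are circuits of a bicircular
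matroid of rank five.  Truncation to rank four hides this difference.
In a strict gammoid that extends $M(\Phi)$, the fifth degree of
freedom is available only if the lines spanned by $a$ and $b$ have a
point in common, and this cannot happen for both $v$ and $\neg v$.
Each tie removes one degree of freedom, so a clause retains the four
that it needs only if one of its switches has five.

We close this section by showing that thin formulas suffice.

\begin{lemma}\label{lem:thin}
  Fix $s\geq4$.  From a formula $\Phi_0$ one can construct, in
  polynomial time, a thin formula $\Phi$ such that $\Phi$ is
  satisfiable if and only if $\Phi_0$ is, and every set of at most $s$
  clauses of $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
  For each occurrence of a literal $\ell$ in a clause of $\Phi_0$,
  take new variables $z_1,\ldots,z_s$, replace that occurrence by
  $z_1$, and add the $s$ clauses
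  $$\{\neg z_1,z_2\},\ \ldots,\ \{\neg z_{s-1},z_s\},\
  \{\neg z_s,\ell\}.$$
  These clauses force $z_1$ to imply $\ell$, and they hold when each
  $z_i$ has the value of $\ell$.  Thus the resulting formula $\Phi$ is
  satisfiable if and only if $\Phi_0$ is.

  The clause--variable incidence graph of $\Phi$ comes from that of
  $\Phi_0$ by replacing each edge by a path that has $s$ clauses in
  its interior.  For a nonempty set $\Psi\subseteq\Phi$, let $\Gamma$
  be the incidence graph on $\Psi\cup\var(\Psi)$, with $\kappa$
  components and cycle rank $\beta$.  At most $|\Psi|/s$ of the paths
  lie wholly in $\Gamma$, and deleting one edge from each of them
  leaves a forest.  Hence $\beta\leq|\Psi|/4$.  Since
  $\beta=\sum_{C\in\Psi}|C|-|\Psi|-|\var(\Psi)|+\kappa$, the left side
  of~\eqref{thin} equals $|\Psi|-3\beta+3\kappa$, which exceeds $3$.
  Thus $\Phi$ is thin.

  If $|\Psi|\leq s$, then $\Gamma$ contains at most one of the paths
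  and so is a forest.  Root each component at a variable.  Every
  clause has a child, and we can satisfy it by choosing the value of
  that child.
\end{proof}

\section{A sufficient condition for $M(\Phi)$ to be a
  gammoid}\label{sec:sufficient}

Throughout this section, $\Phi$ is thin and $r$ is the rank function
of $M(\Phi)$.  For a truth assignment $\sigma$, let $\tau_\sigma(C)$
be the number of true literals in the clause $C$.

\begin{thm}\label{thm:sufficient}
  If $\sigma_1,\ldots,\sigma_k$ are truth assignments with
  $\sum_{i=1}^k\tau_{\sigma_i}(C)\geq k$ for all $C\in\Phi$, then some
  $k$-fold of $M(\Phi)$ is a gammoid.
\end{thm}

The case $k=1$ says that $M(\Phi)$ is a gammoid if $\Phi$ is
satisfiable.  Since each clause has at least two literals, any two
complementary assignments satisfy the hypothesis with $k=2$.  This
gives part (ii) of Theorem~\ref{thm:main}.

Fix an arbitrary assignment $\sigma$, and call a switch true or false
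according to the value of its literal.  Let $\mc{N}_\sigma$ consist of
the following transversal matroids.
\begin{itemize}
\item For each variable $v$, take the bicircular matroid $N_v$ of the
  following graph.  Let $a$ and $b$ be the pairs of the true literal
  on $v$.  Start with vertices $u_1,u_2,u_3$.  The two elements of $a$
  join $u_1$ to $u_2$, and those of $b$ join $u_2$ to $u_3$.  For each
  true switch that contains $P_v$, add two new vertices $w_1,w_2$; the
  elements $c_1$ and $c_2$ join $w_1$ to $w_2$, and $x_{ij}$ joins
  $u_i$ to $w_j$.
\item For each false switch, take a copy of $U_{3,4}$ on each of its
  seven blocks.
\item For each tie, take a copy of $U_{3,4}$ on each of
  $K_1,\ldots,K_{m-1}$.  On the prism, take the bicircular matroid of
  the star with three doubled edges $p$, $q$, and $o$.
\end{itemize}

These graphs have no loops and no three parallel edges.  A circuit
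with at most four elements therefore consists of four edges on three
vertices, two of the edges being parallel.  In the graph for $N_v$,
the triples of vertices that carry four edges are $\{u_1,u_2,u_3\}$
and, for each true switch, $\{u_1,u_2,w_j\}$, $\{u_2,u_3,w_j\}$, and
$\{u_i,w_1,w_2\}$.  They carry $P_v$, $A_j$, $B_j$, and $D_i$,
respectively.  In the star we get the three blocks in the prism.
Together with Lemma~\ref{lem:blocks}, this gives two properties.
\begin{itemize}
\item[(a)] The circuits with at most four elements in the members of
  $\mc{N}_\sigma$ are exactly the blocks, and each block is a circuit
  of just one member.
\item[(b)] The ground sets of two members of $\mc{N}_\sigma$ share at
  most two elements.
\end{itemize}
Define
$$f_\sigma(X)=|X|-\sum_{N\in\mc{N}_\sigma}\eta_N(X).$$
By (a), $f_\sigma(X)=r(X)$ when $|X|\leq4$.  The next two lemmas treat
larger sets.

For a false switch $G$, let $g_G(X)$ be $|X\cap G^\circ|$ minus the
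number of blocks of $G$ that lie in $X$.  For a tie $L$, let $g_L(X)$
be $|X\cap L^\circ|$ minus the sum of $\eta_N(X)$ over the matroids
$N$ on its links.  The sets $E(N_v)$, the sets $G^\circ$ with $G$
false, and the sets $L^\circ$ partition $E$, so
\begin{equation}\label{split}
  f_\sigma(X)=\sum_v r_{N_v}\bigl(X\cap E(N_v)\bigr)
  +\sum_{G\text{ false}}g_G(X)+\sum_L g_L(X).
\end{equation}

\begin{lemma}\label{lem:local}
  Let $G$ be a false switch and let $L$ be a tie of a clause $C$.
  \begin{itemize}
  \item[(i)] If $X\cap G^\circ\ne\emptyset$, then $g_G(X)\geq1$;
    otherwise $g_G(X)=0$.
  \item[(ii)] We have $g_L(X)\geq-1$, and $g_L(X)\geq0$ unless
    $T_C\subseteq X$.
  \end{itemize}
\end{lemma}

\begin{proof}
  The seven pairs
  $$\{x_{1j},x_{2j}\},\quad\{x_{2j},x_{3j}\},\quad\{c_1,x_{11}\},\quad
  \{x_{21},x_{22}\},\quad\{c_2,x_{31}\}\qquad(j\in[2])$$
  lie in $A_j$, $B_j$, $D_1$, $D_2$, and $D_3$, respectively, and they
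  are the edges of a tree on $G^\circ$.  Part (i) follows since a
  nonempty forest has more vertices than edges.

  The nullity of $X$ in the matroid on the prism is at most
  $|X\cap o|+1$, and it is at most $|X\cap o|$ if
  $K_m\not\subseteq X$.  Hence
  $$g_L(X)\geq\bigl|X\cap\{y_1,\ldots,y_{m-1}\}\bigr|
  -\bigl|\{i\in[m]:K_i\subseteq X\}\bigr|.$$
  If $X$ contains every $K_i$, then $T_C\subseteq X$ and the right
  side is $-1$.  If $K_h\not\subseteq X$, then assign $y_i$ to $K_i$
  for $i<h$, and $y_{i-1}$ to $K_i$ for $i>h$.  This injection shows
  that the right side is nonnegative.
\end{proof}

\begin{lemma}\label{lem:global}
  Let $|X|\geq5$ and $\Psi=\{C\in\Phi:T_C\subseteq X\}$.  Then
  $$f_\sigma(X)\geq4+\sum_{C\in\Psi}\bigl(\tau_\sigma(C)-1\bigr).$$
\end{lemma}

\begin{proof}
  First assume $\Psi\ne\emptyset$.  In $N_v$, the union of $P_v$ and
  $j$ true switches has rank $3+2j$.  With Lemma~\ref{lem:local}(i),
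  this shows that the first two sums in~\eqref{split} total at least
  $$3\,|\var(\Psi)|+\sum_{C\in\Psi}\bigl(|C|+\tau_\sigma(C)\bigr).$$
  By Lemma~\ref{lem:local}(ii), the third sum is at least
  $-\sum_{C\in\Psi}(4|C|-3)$.  Adding these bounds and
  applying~\eqref{thin} gives the result.

  It remains to show that $f_\sigma(X)\geq4$ if $|X|\geq5$ and $X$
  contains no set $T_C$.  Let $X$ be a minimal counterexample.  All
  terms in~\eqref{split} are nonnegative for $X$.

  Suppose $|X|=5$.  By (a) and (b), $X$ contains circuits of at most
  one member of $\mc{N}_\sigma$.  Its nullity in that member is at
  most one, for otherwise all four-element subsets of $X$ would be
  blocks.  So $f_\sigma(X)\geq4$, a contradiction.  Thus $|X|\geq6$,
  and minimality gives $f_\sigma(X-x)>f_\sigma(X)$ for all $x\in X$.
  Deleting $x$ must therefore lower at least two of the nullities;
  that is,
  \begin{itemize}
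  \item[($*$)] for each $x\in X$, at least two members of
    $\mc{N}_\sigma$ have a circuit that contains $x$ and lies in $X$.
  \end{itemize}

  Consider a tie of a clause $C$.  By ($*$), neither $o_1$ nor $o_2$
  is in $X$, so the only circuits on its links that could lie in $X$
  are $K_1,\ldots,K_m$.  If $y_i\in X$, then ($*$) gives
  $K_i\cup K_{i+1}\subseteq X$, and repeating this argument gives
  $T_C\subseteq X$.  Hence $X$ contains no $y_i$, and so it contains
  no circuit of a matroid on a link.

  Since the sets $E(N_v)$ are disjoint, ($*$) now shows that $X$
  contains a block of some false switch $G$.  Moreover, each element
  of $X\cap G^\circ$ is in at least two blocks of $G$ that lie in $X$.
  Let $v$ be the variable of $G$, and let $a$ and $b$ be the pairs of
  its literal.  If $P_v\subseteq X$, then the terms for $v$ and $G$
  in~\eqref{split} total at least $3+1$.  So, by symmetry, we may
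  assume $b\not\subseteq X$.  Then neither $B_1$ nor $B_2$ lies in
  $X$, so $x_{31},x_{32}\notin X$ and $D_3\not\subseteq X$.  For
  $i,j\in[2]$, the only remaining blocks of $G$ that contain $x_{ij}$
  are $A_j$ and $D_i$, so $A_j\subseteq X$ if and only if
  $D_i\subseteq X$.  Therefore $X$ contains all of $A_1,A_2,D_1,D_2$.
  Thus $g_G(X)=6-4=2$, and the term for $v$ is at least $2$ since
  $a\subseteq X$.  This gives the contradiction $f_\sigma(X)\geq4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
  Let $f=f_{\sigma_1}+\cdots+f_{\sigma_k}$.  If $|Y|\leq4$, then
  $f(Y)=k\,r(Y)$.  If $|Y|\geq5$, then Lemma~\ref{lem:global} and the
  hypothesis give $f(Y)\geq4k=k\,r(Y)$.  Apply
  Corollary~\ref{cor:glue} to the members of
  $\mc{N}_{\sigma_1},\ldots,\mc{N}_{\sigma_k}$, listed with
  repetitions.  We get a gammoid in which $X\times[k]$ has rank
  $k\,r(X)$ if $|X|\leq4$, and rank at least $4k$ otherwise.  Its
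  truncation to rank $4k$ is a $k$-fold of $M(\Phi)$.
\end{proof}

\section{A necessary condition for $M(\Phi)$ to be a
  gammoid}\label{sec:necessary}

The following result completes the proof of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:necessary}
  If $M(\Phi)$ is a gammoid, then $\Phi$ is satisfiable.
\end{thm}

Let $N$ be a strict gammoid on a set $V$.  In this section, $r$ and
$\cl$ refer to $N$.  Choose a presentation $(R_j:j\in J)$ of the
transversal matroid $N^*$ with $|J|=r(N^*)$ and $J\cap V=\emptyset$.
Let $J(Y)=\{j:R_j\subseteq Y\}$.  The presentation has a transversal,
so $|J(Y)|\leq|Y|$.  Applying Lemma~\ref{lem:union} to the matroids
whose only circuit is $R_j$ gives
\begin{equation}\label{rank}
  r(X)=\min_{Y\supseteq X}\bigl(|Y|-|J(Y)|\bigr).
\end{equation}

A \emph{piece} is a set $U\subseteq V\cup J$ such that
$R_j\subseteq U$ whenever $j\in U\cap J$.  Unions and intersections of
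pieces are pieces.  Set
$$\delta(U)=|U\cap V|-|U\cap J|.$$
The function $\delta$ obeys inclusion-exclusion, and~\eqref{rank}
gives
\begin{equation}\label{lower}
  \delta(U)\geq r(U\cap V)
\end{equation}
for every piece $U$.  Hence, for pieces $U$ and $U'$,
\begin{equation}\label{absorb}
  \delta(U\cup U')\leq\delta(U)+\delta(U')-r(X)
  \quad\text{if }X\subseteq U\cap U'\cap V.
\end{equation}
For $X\subseteq V$, let $\pc{X}$ be the piece
$\cl(X)\cup J(\cl(X))$.  If $Y$ attains the minimum in~\eqref{rank}
for a flat $F$, then $r(Y)\leq r(F)$, so $Y=F$.  Therefore
\begin{equation}\label{flat}
  \delta(\pc{X})=r(X).
\end{equation}
Also, $\pc{X}\cap\pc{X'}=\pc{\cl(X)\cap\cl(X')}$.  The function
$\delta$ is a form of Hrushovski's predimension~\cite{hrushovski}, and
for unions of pieces $\pc{X}$, inequality~\eqref{lower} is the dual
form of~\eqref{mi}; see Evans~\cite{evans}.

Now assume $N|E=M(\Phi)$.  If $X$ is a block or a pair in $E$, then
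$\cl(X)\cap E=X$.  For disjoint pairs $p,q\subseteq E$, the flat
$\cl(p)\cap\cl(q)$ has rank at most one.  We say that $p$ and $q$
\emph{cross} if its rank is one.  Thus $\delta(\pc{p}\cup\pc{q})$ is
$3$ if $p$ and $q$ cross, and $4$ otherwise.

We need four lemmas.  The first says that a new line through three old
points lowers $\delta$.  A related count of long lines appears
in~\cite{chenli}.

\begin{lemma}\label{lem:drop}
  Let $\mc{X}$ be a collection of blocks and pairs in $E$, and let
  $U=\bigcup_{X\in\mc{X}}\pc{X}$.  If $p,q\subseteq U\cap E$ are
  pairs that cross and no member of $\mc{X}$ contains $p$, then
  $$\delta\bigl(U\cup\pc{p}\cup\pc{q}\bigr)\leq\delta(U)-1.$$
\end{lemma}

\begin{proof}
  Let $U'=U\cup\pc{q}$.  By~\eqref{absorb},
  $\delta(U')\leq\delta(U)$.  For $X\in\mc{X}\cup\{q\}$, the flat
  $F=\cl(X)\cap\cl(p)$ does not contain $p$, so its rank is at most
  one.  The piece $U'\cap\pc{p}$ is the union of the corresponding
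  pieces $\pc{F}$.  Two distinct such pieces intersect in
  $\pc{\emptyset}$, on which $\delta$ is zero.  Thus
  $\delta(U'\cap\pc{p})$ is the number of distinct flats of rank one
  among the flats $F$.  There are at least three: the closures of the
  two elements of $p$, and $\cl(p)\cap\cl(q)$.  So
  $\delta(U'\cup\pc{p})\leq\delta(U')+2-3$.
\end{proof}

\begin{lemma}\label{lem:variable}
  For each variable $v$, the pairs of $v$ and the pairs of $\neg v$ do
  not both cross.
\end{lemma}

\begin{proof}
  Suppose they do.  Apply Lemma~\ref{lem:drop} with $\mc{X}$
  consisting of the pairs of $v$, and with $p$ and $q$ the pairs of
  $\neg v$.  We get a piece that contains $P_v$ and has
  $\delta\leq2$, contrary to~\eqref{lower}.
\end{proof}

The next lemma uses the familiar argument that the prism is not a
strict gammoid (see, for instance,~\cite[Section 3]{olarte}).

\begin{lemma}\label{lem:prism}
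  In each tie, the pairs $p$ and $q$ cross.
\end{lemma}

\begin{proof}
  The planes $\cl(p\cup q)$, $\cl(p\cup o)$, and $\cl(q\cup o)$ are
  distinct, so their pairwise intersections are the lines $\cl(p)$,
  $\cl(q)$, and $\cl(o)$.  By~\eqref{lower} and inclusion-exclusion,
  $$4\leq\delta\bigl(\pc{p\cup q}\cup\pc{p\cup o}\cup\pc{q\cup o}\bigr)
  =9-6+r\bigl(\cl(p)\cap\cl(q)\bigr).$$
  Thus $\cl(p)\cap\cl(q)$ has rank one.
\end{proof}

For a switch $G$ that contains $P_v$, let $U_G$ be the union of
$\pc{P_v}$ and the pieces $\pc{X}$ for the seven blocks $X$ of $G$.

\begin{lemma}\label{lem:switch}
  If the pairs $a$ and $b$ of the literal of $G$ do not cross, then
  $\delta(U_G)\leq4$.
\end{lemma}

\begin{proof}
  We have $U_G=U_1\cup U_2\cup W$, where $W=\pc{P_v}$ and
  $$U_1=\pc{A_1}\cup\pc{A_2}\cup\pc{D_1}\cup\pc{D_2},\qquad
  U_2=\pc{B_1}\cup\pc{B_2}\cup\pc{D_2}\cup\pc{D_3}.$$
  We use~\eqref{absorb} repeatedly.  Each of $\pc{A_1}\cup\pc{A_2}$
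  and $\pc{D_1}\cup\pc{D_2}$ has $\delta\leq3+3-2=4$.  Both contain
  $\{x_{11},x_{12},x_{21},x_{22}\}$, which is not a block and so has
  rank four.  Thus $\delta(U_1)\leq4$.  By symmetry,
  $\delta(U_2)\leq4$.  Since both $U_1$ and $U_2$ contain $D_2$, we
  get $\delta(U_1\cup U_2)\leq5$.

  If $U_1\cap W\cap V$ has rank three, then $\delta(U_1\cup W)\leq4$.
  The pieces $U_1\cup W$ and $U_2$ share the set $b\cup D_2$ of rank
  four, so $\delta(U_G)\leq4$ in this case.  We may therefore assume
  that $U_1\cap W\cap V$ has rank at most two.  Since
  $\pc{a}\subseteq U_1\cap W$, this forces $U_1\cap W=\pc{a}$.
  Likewise we may assume $U_2\cap W=\pc{b}$.  As $a$ and $b$ do not
  cross,
  $$\delta(U_G)=\delta(U_1\cup U_2)+\delta(W)
  -\delta\bigl(\pc{a}\cup\pc{b}\bigr)\leq5+3-4,$$
  which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
  Every gammoid is a restriction of a strict gammoid, so we may take
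  $N$ as above.  By Lemma~\ref{lem:variable}, some assignment makes
  true every literal whose pairs cross.  It suffices to show that each
  clause contains such a literal.

  Suppose that $C$ does not.  Let $U$ be the union of the pieces $U_G$
  over the switches of $C$.  Then $T_C\subseteq U$, and
  $\delta(U)\leq4|C|$ by Lemma~\ref{lem:switch} and~\eqref{absorb}.
  We enlarge $U$ by treating the ties of $C$ one at a time.  Given a
  tie, first add $\pc{K_1},\ldots,\pc{K_{m-1}}$ in this order.  Three
  elements of $K_i$ are already present when $\pc{K_i}$ is added, so
  $\delta$ does not increase.  The piece now contains $p$ and $q$,
  which cross by Lemma~\ref{lem:prism}.  Among the blocks and pairs
  used so far, only $K_{m-1}$ contains $y_{m-1}$, and it does not
  contain $t_{2m}$; so none contains $p$.  By Lemma~\ref{lem:drop},
  adding $\pc{p}$ and $\pc{q}$ lowers $\delta$ by at least one.

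  After all $4|C|-3$ ties have been treated, we have a piece that
  contains $T_C$ and has $\delta\leq3$.  Since $r(T_C)=4$, this
  contradicts~\eqref{lower}.
\end{proof}

\section{Representations, complexity, and rank
  inequalities}\label{sec:proofs}

We first show that the matroids in the reduction are representable,
whether or not they are gammoids.

\begin{thm}\label{thm:rep}
  Let $\Phi$ be a thin formula in which every set of at most four
  clauses is satisfiable.  Then $M(\Phi)$ is representable over every
  infinite field, and a representation over $\mathbb{Q}$ can be found
  in polynomial time.
\end{thm}

\begin{proof}
  Order $E$ as follows: first the sets $P_v$; then each $G^\circ$, in
  the order $c_1$, $c_2$, $x_{21}$, $x_{22}$, $x_{11}$, $x_{12}$,
  $x_{31}$, $x_{32}$; then each $L^\circ$, in the order
  $y_1,\ldots,y_{m-1},o_1,o_2$.  Each element is the last element of
  at most two blocks.  Also, if the last element of a block is in
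  $E(\Psi)$, where $\Psi\subseteq\Phi$, then the whole block is in
  $E(\Psi)$.

  For vectors with four coordinates, let $\omega$ be the cross
  product, which is defined by
  $\omega(n_1,n_2,n_3)\cdot n=\det(n_1,n_2,n_3,n)$.  We define vectors
  $\xi_e$ of integer polynomials, following the order on $E$, by
  $\xi_e=\omega(n_1,n_2,n_3)$.  Here, for each block
  $\{e_1,e_2,e_3,e\}$ with last element $e$, one of the $n_i$ is
  $\omega(\xi_{e_1},\xi_{e_2},\xi_{e_3})$.  The other $n_i$, of which
  there is at least one, are vectors of new indeterminates.  For a
  four-element set $Q$, let $\Delta_Q=\det(\xi_e:e\in Q)$.  By
  construction, $\Delta_Q=0$ if $Q$ is a block.

  Let $Q$ be a basis of $M(\Phi)$ and let $\mathbb{F}$ be an infinite
  field.  We claim that $\Delta_Q$ is a nonzero polynomial over
  $\mathbb{F}$.  There is a set $\Psi$ of at most four clauses with
  $Q\subseteq E(\Psi)$.  By Theorem~\ref{thm:main}, $M(\Psi)$ is a
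  gammoid, so it has a representation $(\zeta_e)$ in $\mathbb{F}^4$.
  Going through $E(\Psi)$ in order, we can give values to the
  indeterminates so that $\xi_e=\zeta_e$.  Indeed, the prescribed
  vectors $n_i$ are normals to at most two distinct hyperplanes that
  contain the nonzero vector $\zeta_e$.  They extend to a basis of
  $\{n:n\cdot\zeta_e=0\}$, and we can scale one of the free vectors to
  make the cross product $\zeta_e$.  By~\eqref{restrict}, $\Delta_Q$
  does not vanish at these values, which proves the claim.  Any point
  at which $\Delta_Q\ne0$ for all bases $Q$ gives a representation of
  $M(\Phi)$, and such a point exists since $\mathbb{F}$ is infinite.

  Each $\xi_e$ is computed within a set $E(\{C\})$, and these sets
  have at most $198$ elements.  Thus the degree, the number of
  variables, and the coefficients of each $\xi_e$ and each $\Delta_Q$
  are bounded by an absolute constant.  Over $\mathbb{Q}$, substitute
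  integers for the indeterminates one at a time, keeping $\Delta_Q$
  nonzero for every basis $Q$.  At each step only $O(|E|^4)$ values
  are forbidden, so we can use the least positive integer that is
  allowed.  This takes polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
  Satisfiability is NP-complete for formulas in our sense~\cite{gj}.
  By Lemma~\ref{lem:thin} and Theorems~\ref{thm:main}
  and~\ref{thm:rep}, recognizing gammoids is NP-hard for sparse paving
  matroids of rank four, given by their bases or by a rational matrix.
  Adding isthmuses gives hardness in each larger rank.

  For fixed $r$, a graph as in Proposition~\ref{prop:kw} is a
  certificate.  It is checked by one flow computation for each set of
  at most $r+1$ elements.  So the problem is in NP, for either form of
  input.

  For $r\leq3$, by Proposition~\ref{prop:ip} it suffices to test
  whether the matroid $N$ is a strict gammoid.  We recall the known
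  test, which uses the maximal presentation of $N^*$
  (see~\cite{bkm}).  If $N$ is strict, then replacing each $R_j$
  in~\eqref{rank} by its closure does not decrease $|Y|-|J(Y)|$, and
  does not change it when $Y$ is a flat.  So~\eqref{rank} still holds,
  and the new family presents $N^*$ by Lemma~\ref{lem:union}.
  By~\eqref{flat}, the multiplicities $\alpha(F)$ of the flats in this
  family satisfy
  $$\sum_{F'\subseteq F}\alpha(F')=|F|-r(F)$$
  for each flat $F$, the sum being over flats.  These equations
  determine $\alpha$ for any matroid.  Thus we compute $\alpha$, check
  that it is nonnegative, and use bipartite matching to check that the
  transversals of the resulting family are exactly the complements of
  the bases of $N$.  In fixed rank this takes polynomial time.
\end{proof}

By~\eqref{restrict} and Lemma~\ref{lem:thin}, for any fixed $s$ we may
also require, in the hard instances, that all restrictions to at most
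$s$ elements be gammoids.  With $s=8$, any two bases lie in such a
restriction, so the hard instances can be taken to be strongly
base-orderable.

Theorem~\ref{thm:np} also limits what an excluded-minor theorem for
gammoids can say.

\begin{cor}
  Unless $\mathrm{NP}=\mathrm{coNP}$, the set of excluded minors for
  gammoids that have rank at most four is not in NP.
\end{cor}

\begin{proof}
  Otherwise an excluded minor, together with its certificate, would
  certify that a matroid of rank four is not a gammoid.
\end{proof}

We turn to inequalities.  Let $\cyc(X)$ be the union of the circuits
that are contained in $X$.

\begin{dfn}
  A \emph{term} is an expression built from set variables
  $X_1,\ldots,X_n$ by union, intersection, complementation, $\cl$, and
  $\cyc$.  A \emph{homogeneous condition} consists of terms
  $S_1,\ldots,S_h$ and a set $\Omega\subseteq\mathbb{R}^{2h}$ that is
  closed under multiplication by positive scalars.  A matroid
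  \emph{satisfies} the condition if
  $$\bigl(r(S_1),\ldots,r(S_h),|S_1|,\ldots,|S_h|\bigr)\in\Omega$$
  for all subsets $X_1,\ldots,X_n$ of its ground set.
\end{dfn}

Any Boolean combination of homogeneous linear inequalities in ranks
and cardinalities is such a condition.  The terms $\cl(X_i)$ range
over the flats and the terms $\cyc(\cl(X_i))$ range over the cyclic
flats.  Thus, by~\eqref{mi} and its dual, both the transversal
matroids and the strict gammoids are characterized by families of
homogeneous conditions.

\begin{lemma}\label{lem:fold}
  If a $k$-fold $N$ of $M$ satisfies a homogeneous condition, then so
  does $M$.
\end{lemma}

\begin{proof}
  The map $X\mapsto X\times[k]$ commutes with the Boolean operations
  and multiplies ranks and cardinalities by $k$.  It therefore
  suffices to show that it commutes with $\cl$ and $\cyc$.  Adding
  $\{e\}\times[k]$ to $X\times[k]$ raises the rank by $0$ if
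  $e\in\cl_M(X)$, and by $k$ otherwise.  In the first case all copies
  of $e$ are in $\cl_N(X\times[k])$, and in the second none is.  For
  $e\in X$, removing $\{e\}\times[k]$ lowers the rank by $0$ if
  $e\in\cyc_M(X)$, and by $k$ otherwise.  In the first case no copy of
  $e$ is an isthmus of $N|(X\times[k])$, and in the second every copy
  is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
  Apply Lemma~\ref{lem:thin} to the unsatisfiable formula that
  consists of all four clauses on two variables, and let $\Phi$ be the
  result.  By Theorem~\ref{thm:main}, $M(\Phi)$ is not a gammoid but
  has a $2$-fold that is a gammoid.  Theorem~\ref{thm:rep} and
  Lemma~\ref{lem:fold} give the other assertions.
\end{proof}

\section{Open problems}

Call a matroid a \emph{fractional gammoid} if, for some $k$, it has a
$k$-fold that is a gammoid.  All of the hard instances above are
fractional gammoids, so our results leave the following questions
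open.
\begin{enumerate}
\item Can fractional gammoids of fixed rank be recognized in
  polynomial time?  Are they characterized by an explicit family of
  inequalities?
\item What is the smallest fractional gammoid that is not a gammoid?
\item Which lattices have the property that every matroid with that
  lattice of cyclic flats is a gammoid?  Is the answer the same for
  fractional gammoids?
\item For each fixed finite field, can one decide in polynomial time
  whether a matrix over that field represents a gammoid?
\end{enumerate}

\end{document}
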